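\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[dvipsnames]{xcolor}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}
\title{\bf\Large Countable Graphs with Excluded Minors:\\ Universality is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
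\maketitle

\begin{abstract}
We study which minor-closed classes of countable graphs have a member that contains every other member. The answer was known for classes that include all planar graphs, and otherwise for particular families of excluded minors. Our main result is an algorithm that answers the question for every finite set of excluded minors, both for subgraphs and for induced subgraphs. More generally, the algorithm applies to every class of bounded tree-width whose forbidden finite subgraphs are definable in monadic second-order logic. It rests on a characterisation: for such a class closed under disjoint unions, the only obstruction to universality is an uncountable family of rigid infinite chains. Finally, we exhibit a planar triangulation $X$ for which there is no universal $X$-minor-free graph.
\end{abstract}

\section{Introduction}

Whether a class of infinite graphs has a member containing all the others is a question that goes back to Rado and Ulam. This paper considers it for minor-closed classes\footnote{Graphs are simple and have finitely or countably many vertices. To \defn{contain} a graph is to have a subgraph isomorphic to it. Excluded minors are non-empty.}. We (1) show that the question can always be answered by an algorithm, and (2) describe the obstructions to a positive answer.

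A graph $U$ is a \defn{universal element} of a class $\GG$ if $U\in\GG$ and every member of $\GG$ is isomorphic to a subgraph of $U$. If these subgraphs can be chosen to be induced, then $U$ is an \defn{induced-universal element}.

\subsection{Decidability}

The class of all graphs has an induced-universal element~\cite{Rado}. Answering a question of Ulam, Pach~\cite{Pach} proved that the class of planar graphs has no universal element. Diestel, Halin and Vogler~\cite{DHV} showed that the $K_n$-minor-free graphs have one if and only if $n\leq4$. Huynh, Mohar, \v{S}\'amal, Thomassen and Wood~\cite{HMSTW} proved that a graph containing all planar graphs has an infinite complete minor. This gives a negative answer whenever all the excluded minors are non-planar.

When a planar graph is excluded, the answer has been found one family at a time. There is a universal $X$-minor-free graph if $X$ is a path or a cycle~\cite{KMP}, a path with one pendant edge~\cite{CT}, or a wheel or two cycles sharing an edge~\cite{Krill}; see~\cite{Krill} for a few further small graphs. The graphs of tree-width at most $k$ have a universal element for every $k$ (see~\cite{HMSTW}). On the other hand, Huynh, Illingworth, Karol, Lehner, Liu, Pach and Wood~\cite{Source} recently showed that the graphs whose finite subgraphs have path-width at most $k$ have one only for $k\leq1$.

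Our main result settles the general problem algorithmically.

\begin{thm}\label{thm:minors}
There is an algorithm that, given a finite set $\FF$ of finite graphs, decides whether the class of graphs with no minor in $\FF$ has a universal element, and whether it has an induced-universal element.
\end{thm}

We deduce Theorem~\ref{thm:minors} from a statement that does not mention minors. For a sentence $\varphi$ of monadic second-order logic (MSO), let $\GG_\varphi$ be the class of graphs in which no non-empty finite subgraph satisfies $\varphi$.

\begin{thm}\label{thm:mso}
There is an algorithm that, given an MSO sentence $\varphi$ and an integer $k$ such that all graphs in $\GG_\varphi$ have tree-width at most $k$, decides whether $\GG_\varphi$ has a universal element, and whether it has an induced-universal element.
\end{thm}

Both theorems are proved in Section~\ref{sec:algorithm}. We obtain neither a useful bound on the running time nor an explicit list of the positive instances.

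The algorithmic form of the universality problem was posed by Cherlin, Shelah and Shi~\cite{CSS} for finitely many forbidden connected subgraphs. That problem is decidable when the degree is bounded, while its analogue for forbidden induced subgraphs is undecidable (see~\cite{Cherlin,CS16}). Theorem~\ref{thm:mso} answers it whenever the tree-width is bounded, and allows forbidden subgraphs, minors and subdivisions to be combined. Georgakopoulos~\cite[Problem~7.7]{Geo} asked for an analogue of Theorem~\ref{thm:minors} in which $U$ need only contain each graph as a minor, which we do not address. Carter~\cite{Carter} proved that the joint embedding property, a related property of classes of finite graphs, is decidable under bounded tree-width.

\subsection{Characterisation}

Krill~\cite{Krill} conjectured that for a finite connected graph $X$, the $X$-minor-free graphs have a universal element, of either kind, exactly when $X$ is planar. Two older results conflict with this. Diestel~\cite{Diestel85} showed that for $X=K_{2,3}$ there is a universal element but no induced-universal element. A theorem of Cherlin and Shelah~\cite{CS07} implies that there is neither when $X$ is the 1-subdivision of $K_{1,3}$. Both examples have low connectivity. The next result, proved in Section~\ref{sec:triangulation}, shows that the conjecture also fails for 3-connected graphs.

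\begin{thm}\label{thm:triangulation}
There is a planar triangulation $X$ on $40$ vertices such that the class of $X$-minor-free graphs has no universal element.
\end{thm}

Our criterion comes from the lower bound for path-width in~\cite[Theorem~6]{Source}. That proof forms uncountably many 1-way infinite chains of cliques. Inside a host from the class, the start of a chain determines the rest, so one host contains only countably many of the chains. We show that, with suitable pieces in place of cliques, this argument is the only one needed.

Informally, a \emph{core} is what remains of a saturated member of the class after fixing finitely many roots and discarding every part that could be duplicated. Cores are rigid: inside a host from the class, a core is determined by its roots. Each core splits canonically into nested \emph{sides}. A side is \emph{periodic} if it is an infinite chain of pieces that all have the same logical type, called its \emph{period}. There are finitely many periods. Precise definitions are in Sections~\ref{sec:cores}--\ref{sec:counting}.

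\begin{thm}\label{thm:char}
A class $\GG_\varphi$ of bounded tree-width has an induced-universal element if and only if:
\begin{itemize}
\item any two cores with no roots are isomorphic, and
\item any two sides of cores with the same period are isomorphic.
\end{itemize}
It has a universal element if and only if both conditions hold for edge-maximal cores.
\end{thm}

The first condition is automatic if the class is closed under disjoint unions. If the second fails, then mixing the pieces of the two chains gives $2^{\aleph_0}$ rigid chains, just as in~\cite{Source}.

Several other ideas are borrowed. Rigidity arguments go back to Pach~\cite{Pach}, and cores are a concrete form of the algebraic closure of Cherlin, Shelah and Shi~\cite{CSS}. The decomposition uses the `chips' of Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{CLPPS}. Lemma~\ref{lem:dichotomy} is an analogue, for isomorphism types, of Niwi\'nski's theorem on countable regular sets of trees~\cite{Niwinski}.

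\section{Types and Bridges}\label{sec:types}

This section collects the tools from logic. A \defn{structure} is a countable, possibly empty, relational structure over a finite signature, with a finite tuple of elements called \defn{sources}. Two distinct elements are \defn{adjacent} if they lie in a common tuple of a relation. Components, neighbourhoods $N(D)$ and tree-width refer to this adjacency. Connected sets are non-empty.

MSO formulas may quantify over elements, sets of elements and subsets of the relations, and may name the sources. For a set variable $Z$ we admit two further atomic formulas: `$Z$ is finite', and `every member of $Z$ is a source or a tuple of sources'. Courcelle derived the following from Rabin's theorem.\footnote{The structures are coded by labelled binary trees, with one node for each element and each tuple. Finiteness of a set is definable in the binary tree, so the extra atomic formulas are harmless.}

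\begin{thm}[\cite{Courcelle,Rabin}]\label{thm:rabin}
Given an MSO sentence and an integer $w$, it is decidable whether the sentence holds in some structure of tree-width at most $w$.
\end{thm}

The \defn{$q$-type} of a structure is the set of sentences of quantifier rank at most $q$ that it satisfies. Given $q$, the signature and the number of sources, there are finitely many $q$-types, and one can compute a finite list of sentences (some possibly unsatisfiable) defining them. The next lemma is a standard composition result in the style of Feferman and Vaught~\cite{FV}.

\begin{lem}\label{lem:composition}
Let $M$ be the union of countably many structures, called parts. Assume that an element of a part is a source of that part whenever it lies in another part or is a source of $M$. Replace each part by a structure of the same $q$-type, identifying sources as before. Then the $q$-type of $M$ does not change. This remains true if $M$ has distinguished sets that contain all or none of the non-sources of each changed part, both before and after the replacement.
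\end{lem}

\begin{proof}
In the $q$-round Ehrenfeucht--Fra\"iss\'e game, Duplicator answers in each part by a winning strategy for that part, using the identity on unchanged parts. Her answers agree with Spoiler's moves on sources and on tuples of sources, so they fit together. A set is finite if and only if it is finite in each part, only finitely many parts contribute a member involving a non-source, and finitely many members remain. Each of these conditions is preserved, as are the other atomic formulas.
\end{proof}

Until the end of Section~\ref{sec:algorithm}, fix $\varphi$ and $k\geq1$ such that all graphs in $\GG:=\GG_\varphi$ have tree-width at most $k$. Call the members of $\GG$ \defn{valid}. A graph is valid if and only if all its finite subgraphs are. Validity is expressed by an MSO sentence, say of rank $q_0$. Two graphs with sources are \defn{equivalent} if they have the same $q_0$-type. By Lemma~\ref{lem:composition}, exchanging equivalent parts preserves validity.

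A \defn{bridge} is a finite graph with distinct, pairwise non-adjacent sources, called \defn{feet}, such that the other vertices form a connected set, the \defn{interior}, in which every foot has a neighbour. If the feet of $B$ are vertices of a graph $H$, then $H+B$ is obtained by attaching a new copy of $B$ to $H$ at these feet. For $Q\subseteq V(H)$, a \defn{$Q$-bridge} of $H$ is a subgraph of $H$ that is a bridge with feet in $Q$ and interior disjoint from $Q$.

Let $\BB$ consist of one bridge from each equivalence class of valid bridges with at most $k+1$ feet. This finite set is computable: Theorem~\ref{thm:rabin} tells us which types occur, and we then search for representatives. Write $B(x)$ for a copy of $B\in\BB$ whose tuple of feet is $x$.

\section{Frames and Cores}\label{sec:cores}

This section reduces universality to counting cores. Consider a graph with vertex set $P$, together with a set of \defn{labels} $(B,x)$, where $B\in\BB$ and $x$ is a tuple of distinct vertices, one for each foot of $B$. View this as a structure $\Phi$ with one relation for the edges and one for each $B\in\BB$. The \defn{expansion} $\Phi^+$ is the graph obtained by attaching infinitely many copies of $B(x)$ for every label $(B,x)$. If $\Phi^+$ is valid, then $\Phi$ is a \defn{frame} on $P$. Its restriction to $Q\subseteq P$ is denoted by $\Phi|Q$.

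Two vertices in a common label are adjacent in $\Phi$, even if they do not form an edge. The adjacency graph of a frame is a minor of its expansion, so frames have tree-width at most $k$.

A bridge $B$ with feet in $P$ is \defn{free} if $\Phi^++B$ is valid. The frame $\Phi$ is \defn{saturated} if $(B,x)$ is a label whenever $B\in\BB$ and $B(x)$ is free. It is \defn{edge-maximal} if adding any new edge between vertices of $P$ makes $\Phi^+$ invalid.

\begin{lem}\label{lem:existence}
Every valid graph is an induced subgraph of the graph of a saturated frame, and a subgraph of the graph of an edge-maximal saturated frame.
\end{lem}

\begin{proof}
Enlarge the given graph in countably many steps. Each step considers some $B\in\BB$ and a tuple $x$ of existing vertices, and attaches a copy of $B(x)$ if the result is valid. Arrange that every pair $(B,x)$ that ever arises is considered infinitely often. For the second statement, also consider every pair of vertices at some step, and join them if the result is valid. The union $H$ is valid.

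Let $\Phi$ be $H$ with the labels $(B,x)$ such that $H+B(x)$ is valid. For each label, a copy of $B(x)$ was attached at infinitely many steps. Hence every finite subgraph of $\Phi^+$ is isomorphic to a subgraph of $H$, and $\Phi$ is a frame. Since $H\subseteq\Phi^+$, it is saturated, and in the second construction it is edge-maximal.
\end{proof}

A valid graph $H$ \defn{extends} a frame $\Phi$ on $P$ if $\Phi^+\subseteq H$ and $H[P]=\Phi^+[P]$.

\begin{lem}\label{lem:saturated}
Let $\Phi$ be a saturated frame on $P$.
\begin{enumerate}[\upshape(i)]
\item A bridge with feet $x$ in $P$ is free if and only if it is equivalent to some $B\in\BB$ such that $(B,x)$ is a label. In particular, free bridges have at most $k+1$ feet.
\item If $H$ extends $\Phi$, then every $P$-bridge of $H$ is free.
\item If $H_1$ and $H_2$ extend $\Phi$, then gluing disjoint copies of them along $P$ gives a valid graph.
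\end{enumerate}
\end{lem}

\begin{proof}
(i) If $(B,x)$ is a label, then $\Phi^++B(x)\cong\Phi^+$, which proves one direction. Conversely, a free bridge with at most $k+1$ feet is equivalent to a member of $\BB$, which gives a label by saturation. Now take any free bridge. Any two of its feet are joined by a path through the interior. This path is a free bridge with two feet, so the two feet lie in a common label. Thus the feet are pairwise adjacent in $\Phi$, and there are at most $k+1$ of them.

(ii) A $P$-bridge $B$ meets the interiors of only finitely many of the attached copies in $\Phi^+$. Discarding these copies shows that $H$ contains $\Phi^++B$.

(iii) A finite subgraph of the glued graph lies in the union of $\Phi^+[P]$ and finitely many $P$-bridges of $H_1$ or $H_2$ with disjoint interiors. By (i) and (ii), exchanging these bridges for equivalent ones gives a subgraph of $\Phi^+$.
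\end{proof}

A set $Q$ of vertices of a saturated frame $\Phi$ is \defn{closed} if every $Q$-bridge of $\Phi^+$ is free. The next lemma is the source of rigidity.

\begin{lem}\label{lem:meet}
If a graph $H$ extends saturated frames $\Phi_1$ on $P_1$ and $\Phi_2$ on $P_2$, then $P_1\cap P_2$ is closed in $\Phi_1$.
\end{lem}

\begin{proof}
Let $B$ be a $(P_1\cap P_2)$-bridge of $\Phi_1^+$. Glue a new copy $J$ of $\Phi_1^+$ to $H$ along $P_1$. By Lemma~\ref{lem:saturated}(iii), the resulting graph $H'$ is valid, so it extends $\Phi_2$. Hence gluing two copies of $H'$ along $P_2$ gives a valid graph. Take $J$ in the first copy and $B$ in the second. Since $V(J)\cap P_2=P_1\cap P_2$, they share only the feet of $B$. So $\Phi_1^++B$ is valid.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\Phi$ be a saturated frame. A set $Q$ is closed if and only if $\Phi|Q$ is saturated. In this case, $\Phi|Q$ is edge-maximal if $\Phi$ is. Every intersection of closed sets is closed.
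\end{lem}

\begin{proof}
Note that $\Phi^+$ extends $\Phi|Q$. So if $\Phi|Q$ is saturated, then $Q$ is closed by Lemma~\ref{lem:saturated}(i) and (ii).

Conversely, let $Q$ be closed. Let $J$ be a bridge with feet in $Q$ or an edge with ends in $Q$, such that $(\Phi|Q)^++J$ is valid. A finite subgraph of $\Phi^++J$ lies in the union of $\Phi^+[Q]+J$ and finitely many $Q$-bridges of $\Phi^+$ with disjoint interiors. These bridges are free, so exchanging them for equivalent ones gives a subgraph of $(\Phi|Q)^++J$. Hence $\Phi^++J$ is valid. Thus $\Phi|Q$ inherits saturation and edge-maximality.

If $Q_1$ and $Q_2$ are closed, then $Q_1\cap Q_2$ is closed in $\Phi|Q_1$ by Lemma~\ref{lem:meet} with $H=\Phi^+$. So $\Phi|(Q_1\cap Q_2)$ is saturated, and $Q_1\cap Q_2$ is closed in $\Phi$. Finally, let $Q$ be the intersection of any family of closed sets. A $Q$-bridge is finite, so it is a $Q'$-bridge for the intersection $Q'$ of some finite subfamily. Hence it is free.
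\end{proof}

The \defn{closure} of a set is the least closed set containing it. A \defn{core} is a saturated frame whose vertex set is the closure of a finite set. By Lemma~\ref{lem:closed}, the restriction of a saturated frame to the closure of a finite set is a core.

A finite set $Y$ in a frame $\Phi$ is \defn{tidy} if every component of $\Phi-Y$ has at most $k+1$ neighbours. Every finite set lies in a tidy set, namely the union of the bags of a finite subtree in a tree-decomposition of width at most $k$. A \defn{root set} of a core is a tidy set $A$ whose closure is the whole core, and $(\Phi,A)$ is then a \defn{rooted core}. Every core has a root set.

\medskip\noindent\textbf{Convention.} From now on we treat both problems at once. For the subgraph problem, `core' means `edge-maximal core'. For the induced problem, `universal' means `induced-universal'.\medskip

For a connected set $D$ in a frame $\Phi$, let $D^+$ be the subgraph of $\Phi^+$ formed by $D\cup N(D)$, the edges of $\Phi$ with an end in $D$, and the attached copies with a foot in $D$. Let $\Phi$ be saturated on $P$, and let $Q\subseteq P$. A $Q$-bridge whose interior avoids $P$ is free by Lemma~\ref{lem:saturated}(ii). Since interiors are connected, it follows that
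\begin{equation}\label{eq:bridge}
\text{every $Q$-bridge of $\Phi^+$ is free or lies in $D^+$ for a component $D$ of $\Phi-Q$.}
\end{equation}

\begin{lem}\label{lem:reduction}
The class $\GG$ has a universal element if and only if, up to isomorphism, there are countably many cores and only one with root set $\emptyset$.
\end{lem}

\begin{proof}
Let $U$ be a universal element. For each core $\Phi$, fix a root set (empty if possible) and regard $\Phi^+$ as a subgraph of $U$. Then $U$ extends $\Phi$, either because the subgraph is induced or because $\Phi$ is edge-maximal. Suppose that two cores have the same root set in $U$. By Lemma~\ref{lem:meet}, they have the same vertex set, and hence the same edges. By Lemma~\ref{lem:saturated}(ii) and saturation, they have the same labels. Since $V(U)$ has countably many finite subsets, both conditions follow.

Now assume both conditions. A \defn{piece} is a frame $\Psi|(D\cup N(D))$ with sources $N(D)$, where $\Psi$ is a core and $D$ is a connected set with finitely many neighbours. Such a set is determined by $N(D)$ and one vertex, so there are countably many pieces up to isomorphism.

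Build a countable rooted tree with a core $\Psi_t$ on a set $P_t$ at each node $t$. At the root place the core with root set $\emptyset$. Give $t$ one child for each way of gluing a new copy of a piece to a tuple of $P_t$ that yields a core $\Psi$ with $\Psi|P_t=\Psi_t$, and place $\Psi$ at this child. Let $U$ be the union of the graphs of all these cores. No gluing adds an edge or a label among old vertices. For a finite subtree containing the root, the union of its cores has a valid expansion. This follows by adding leaves one at a time, applying Lemma~\ref{lem:saturated}(iii) to the core at the parent. Hence $U\in\GG$.

Let $G\in\GG$, and let $\Phi$ be the frame given by Lemma~\ref{lem:existence}, with vertices $v_1,v_2,\dots$. For $n\geq0$, let $Q_n$ be the closure of $\{v_1,\dots,v_n\}$. Suppose that $Q_{n+1}\neq Q_n$, and work in the core $\Phi|Q_{n+1}$, in which $Q_n$ is closed. Let $D$ be the component of the complement of $Q_n$ that contains $v_{n+1}$. By \eqref{eq:bridge}, every $(Q_n\cup D)$-bridge is free or is a $Q_n$-bridge. So $Q_n\cup D$ is closed, and equals $Q_{n+1}$. Moreover $|N(D)|\leq k+1$, as otherwise $D^+$ contains a $Q_n$-bridge with $k+2$ feet. Thus $\Phi|Q_{n+1}$ arises from $\Phi|Q_n$ by gluing on a piece. Therefore $\Phi$ is isomorphic to the union of the cores along a path from the root, and its graph is isomorphic to an induced subgraph of $U$.
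\end{proof}

If $\GG$ is closed under disjoint unions, then every valid bridge without feet is free in every frame. So the core with root set $\emptyset$ has no vertices and is unique.

\begin{lem}\label{lem:tough}
If $\Phi$ is a core and $Y$ is finite, then $\Phi-Y$ has finitely many components.
\end{lem}

\begin{proof}
Suppose not. We may assume that $Y$ contains a root set. For each component $D$, the complement of $D$ is not closed. So by \eqref{eq:bridge}, $D^+$ contains a bridge with feet in $Y$ that is not free. These bridges have disjoint interiors, and infinitely many of them are equivalent and have the same tuple of feet. Let $B$ be one of these. Every finite subgraph $W$ of $\Phi^+$ containing $Y$ avoids the interior of one of them, so $W+B$ is valid. Hence $B$ is free, a contradiction.
\end{proof}

\section{A Canonical Decomposition}\label{sec:decomposition}

This section decomposes a rooted core $(\Phi,A)$ along separators of size at most
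\[\eta:=(k+1)+(k+1)^2\,4^{k+1},\]
without making any choices. We need two lemmas. A \defn{transversal} of a family of sets is a set meeting each of them.

\begin{lem}\label{lem:transversal}
For every integer $s\geq0$, every family $\WW$ of finite sets has a finite subfamily with the same transversals of size at most $s$.
\end{lem}

\begin{proof}
We may pick $W\in\WW$. If $s=0$, take $\{W\}$. Otherwise take $W$ together with, for each $v\in W$, the subfamily given by induction for $s-1$ and $\{W'\in\WW:v\notin W'\}$.
\end{proof}

\begin{lem}\label{lem:important}
Let $T$ be a finite set of vertices in a graph $G$, and let $v\notin T$. Among the connected sets that contain $v$, avoid $T$ and have at most $s$ neighbours, at most $4^s$ are maximal.
\end{lem}

\begin{proof}
First let $G$ be finite, and add a vertex $t$ adjacent to all of $T$. The neighbourhood of a maximal set is an \emph{important} $v$--$t$ separator: it is a minimal separator, and no separator of at most its size leaves a strictly larger component containing $v$. There are at most $4^s$ important separators of size at most $s$~\cite{CLL,Marx}, and each determines the set.

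In general, let $C_1,\dots,C_m$ be distinct maximal sets, and let $Y:=T\cup\{v\}\cup\bigcup_iN(C_i)$. Join two vertices of $Y$ if $G$ has a path between them with no internal vertex in $Y$, obtaining a finite graph $H$. For $S\subseteq Y\setminus\{v\}$, the component of $H-S$ containing $v$ is the intersection of $Y$ with the component of $G-S$ containing $v$. It follows that the sets $C_i\cap Y$ are distinct and maximal in $H$. Hence $m\leq4^s$.
\end{proof}

Call $D$ \defn{admissible} if it is connected, disjoint from $A$, and has at most $\eta$ neighbours. Fix such a set. Let $S:=N(D)$ and $\Phi_D:=\Phi|(D\cup S)$. For $W\subseteq D$, let $G_W$ be obtained from $D^+$ by deleting $D\setminus W$ and the interiors of all attached copies with a foot in $D\setminus W$. A finite connected set $W\subseteq D$ is \defn{full} if for every graph $H$ that meets $D^+$ exactly in $S$,
\[H\cup G_W\text{ is valid}\quad\Longrightarrow\quad H\cup D^+\text{ is valid}.\]
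If some $H$ violates this implication, then so does a finite subgraph of $H$. So it suffices to test one finite valid graph with sources $S$ from each equivalence class. These finitely many \defn{test graphs} are computable from $|S|$, as $\BB$ was.

Let $K(D)$ be the union of all minimal transversals of the full sets that have size at most $k+1$.

\begin{lem}\label{lem:seed}
The set $K(D)$ is a non-empty finite subset of $D$.
\end{lem}

\begin{proof}
For each test graph $H$ such that $H\cup D^+$ is invalid, choose a finite invalid subgraph. There is a finite connected set $W\subseteq D$ such that each chosen subgraph lies in the corresponding $H\cup G_W$. So full sets exist.

Suppose that $W$ and $W'$ are disjoint full sets. Let $H:=(\Phi-D)^+$. The graphs $H$, $G_W$ and $G_{W'}$ pairwise meet only in $S$, and their union is a subgraph of $\Phi^+$. Applying fullness twice shows that $H$ together with two copies of $D^+$ is valid. So every bridge in $D^+$ with feet in $S$ and interior disjoint from $S$ is free. By \eqref{eq:bridge}, the complement of $D$ is closed. This is impossible, since it contains $A$.

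Thus the full sets are connected and pairwise intersect. Take the finite subfamily given by Lemma~\ref{lem:transversal} for $s=k+1$. By the Helly property of subtrees, some bag of a tree-decomposition of $\Phi$ of width at most $k$ is a transversal of this subfamily, and hence of all full sets. So $K(D)\neq\emptyset$. Every minimal transversal of size at most $k+1$ lies in the union of the subfamily, which is a finite subset of $D$.
\end{proof}

A \defn{chip} is a maximal set among the connected subsets of $D\setminus K(D)$ with at most $k+1$ neighbours. The \defn{bag} $X(D)$ is the set of vertices of $D$ that lie in no chip, or lie in the neighbourhood of some chip. The components of $\Phi|(D\setminus X(D))$ are the \defn{children} of $D$. These notions depend only on $\Phi_D$ and the set $S$, and are preserved by isomorphisms. The following argument is adapted from~\cite{CLPPS}.

\begin{lem}\label{lem:children}
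The bag $X(D)$ is non-empty and finite. There are finitely many children, and they are admissible.
\end{lem}

\begin{proof}
The bag contains $K(D)$. By Lemma~\ref{lem:important} with $T=S\cup K(D)$, each vertex lies in at most $4^{k+1}$ chips. Let $Y\supseteq S\cup K(D)$ be tidy. The union of a chain of sets with at most $k+1$ neighbours has at most $k+1$ neighbours, so each component of $\Phi-Y$ inside $D$ lies in a chip. Every chip meets $Y$ or equals such a component. By Lemma~\ref{lem:tough}, there are finitely many chips. They cover $D\setminus Y$, so $X(D)$ is finite. By Lemma~\ref{lem:tough} again, there are finitely many children.

Let $E$ be a child. It meets some chip $C$ and avoids $N(C)$, so $E\subseteq C$. Consider $v\in N(E)\setminus N(C)$. Then $v\in C\cap X(D)$, so $v\in N(C')$ for a chip $C'\neq C$. The set $C'$ is connected, meets $C\cup N(C)$, and is not contained in $C$. Hence it meets $N(C)$. There are at most $(k+1)4^{k+1}$ chips meeting $N(C)$, so $|N(E)|\leq\eta$.
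\end{proof}

The \defn{sides of level $1$} are the components of $\Phi-A$. The \defn{sides of level $n+1$} are the children of the sides of level $n$. Each level has finitely many sides. Any two sides are nested, or are disjoint and non-adjacent. The \defn{descendants} of a side are the sides contained in it.

\begin{lem}\label{lem:exhaust}
Every strictly decreasing infinite sequence of sides has empty intersection.
\end{lem}

\begin{proof}
Suppose that $D_1\supsetneq D_2\supsetneq\cdots$ have a non-empty intersection $I$. Each vertex of $N(I)$ lies in $N(D_n)$ for all large $n$, so $|N(I)|\leq\eta$. Thus $D_n$ avoids $N(I)$ for some $n$. Since $D_n$ is connected, $D_n=I\subseteq D_{n+1}$, a contradiction.
\end{proof}

So each vertex outside $A$ lies in the bag of exactly one side, whose level is the \defn{level} of the vertex. Vertices of $A$ have level $0$. Every edge and every label lies within $A$ or within $N(D)\cup X(D)$ for some side $D$; to see this, consider one of its vertices of largest level.

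The \defn{$n$-th truncation} of $(\Phi,A)$ is the finite restriction to the vertices of level at most $n$, with the levels recorded. Truncations of a side $D$ are defined likewise in $\Phi_D$, with $N(D)$ in the role of $A$. Two sides $D$ and $D'$, possibly in different rooted cores $\Phi$ and $\Phi'$, are \defn{isomorphic} if some isomorphism $\Phi_D\to\Phi'_{D'}$ maps $D$ onto $D'$. Isomorphisms of rooted cores are required to preserve the root set. Isomorphisms preserve levels, so K\H{o}nig's lemma gives the following.

\begin{cor}\label{cor:truncation}
Two rooted cores, or two sides, are isomorphic if and only if their $n$-th truncations are isomorphic for every $n$.
\end{cor}

\begin{lem}\label{lem:definable}
One can compute an MSO formula saying that $(\Phi,A)$ is a rooted core, and an MSO formula that, for an admissible set $D$ in a rooted core, says that $X=X(D)$.
\end{lem}

\begin{proof}
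The definitions translate directly, except for statements that a graph such as $\Phi^++B(x)$ or $H\cup G_W$ is valid. Each such graph consists of a definable set of vertices and edges of $\Phi$, the attached copies for a definable set of labels, and a fixed finite graph attached at specified vertices.

Compute an upper bound $t$ on the number of $q_0$-types of graphs with at most $k+1$ sources. By Lemma~\ref{lem:composition}, the $q_0$-type of $n$ copies of a bridge on common feet determines that of $n+1$ copies. So any finite number of copies is equivalent to at most $t$ copies. Since validity is determined by finite subgraphs, it does not change if we attach just $t$ copies for each label. A set of vertices or edges of the resulting graph is coded by a fixed number of sets of vertices, edges and labels of $\Phi$, together with a subset of the fixed finite graph. It is finite exactly when all the coding sets are. So the sentence expressing validity translates into a formula about $\Phi$.
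\end{proof}

\section{Counting Cores: Proof of Theorem~\ref{thm:char}}\label{sec:counting}

This section determines when there are countably many cores. Fix $q$ at least the rank of the formulas in Lemma~\ref{lem:definable}, and large enough to express that the non-sources form a connected set in which every source has a neighbour. From now on, \defn{type} means $q$-type. A side $D$ is \defn{ordered} once we order $N(D)$; this tuple then gives the sources of $\Phi_D$, and the type of $D$ is that of $\Phi_D$. Isomorphism of sides continues to ignore the order.

\begin{lem}\label{lem:replace}
Let $D$ be an ordered side of a rooted core $(\Phi,A)$. Obtain $\Phi'$ by replacing $\Phi_D$ with a structure $M$ of the same type, and let $D'$ be the set of non-sources of $M$.
\begin{enumerate}[\upshape(i)]
\item The pair $(\Phi',A)$ is a rooted core, $D'$ is a side of the same level as $D$, and $\Phi'_{D'}=M$. The sides not contained in $D$ are unchanged, except that each side $E\supsetneq D$ becomes $E':=(E\setminus D)\cup D'$. Vertices outside $D$ keep their levels.
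\item If $(\Phi',A)\cong(\Phi,A)$, or if $E'\cong E$ for some side $E\supsetneq D$, then $D'\cong D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemmas~\ref{lem:composition} and~\ref{lem:definable}, $(\Phi',A)$ is a rooted core. Since the types agree, $D'$ is connected, $N(D')=N(D)$ and $\Phi'_{D'}=M$. If $E\supsetneq D$ is a side, then $E$ contains all of $D$ and $X(E)$ contains none of it. Also $E'$ is admissible. So $X(E')=X(E)$ by the same two lemmas. The statement follows by induction on the level.

(ii) The isomorphism matches up the sides at the level of $D$ (in the second case, those inside $E$ and $E'$). There are finitely many, and apart from $D$ and $D'$ the two lists are the same. Counting the sides isomorphic to $D$ in each list shows that $D'\cong D$.
\end{proof}

For ordered sides $D\supsetneq E$, the \defn{segment} between them is $\Phi_D-E$, with sources $N(D)$ followed by $N(E)$. An ordered side $D$ has \defn{period} $e$ if there are ordered sides $D=D_1\supsetneq D_2\supsetneq\cdots$, all with the same number of neighbours, such that every segment between $D_i$ and $D_{i+1}$ has type $e$. Segments arising in this way, in any rooted core, are \defn{$e$-segments}. There are finitely many possible periods. So by Ramsey's theorem,
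\begin{equation}\label{eq:ramsey}
\text{every strictly decreasing infinite sequence of sides has a member with a period.}
\end{equation}

For a sequence $\sigma=(\sigma_1,\sigma_2,\dots)$ of $e$-segments, let $M(\sigma)$ be obtained by identifying the second half of the sources of $\sigma_i$ with the first half of the sources of $\sigma_{i+1}$, for every $i$. Its sources are the first half of the sources of $\sigma_1$. These chains take the place of the chains of cliques in~\cite{Source}.

\begin{lem}\label{lem:chain}
Let $D$ be a side of $(\Phi,A)$ with period $e$, and let $\sigma$ be any sequence of $e$-segments. Replacing $\Phi_D$ with $M(\sigma)$ gives a rooted core $\Phi(\sigma)$. In it, the non-sources of $M_i:=M(\sigma_i,\sigma_{i+1},\dots)$, for $i\geq1$, form a strictly decreasing sequence of sides with segments $\sigma_1,\sigma_2,\dots$, and these sides have the same type as $D$.
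\end{lem}

\begin{proof}
Let $D_1,D_2,\dots$ witness the period of $D$. By Lemma~\ref{lem:exhaust}, $\Phi_D$ is the union of their segments. A vertex in the $i$-th and $j$-th segments, where $i<j$, lies in each of $N(D_{i+1}),\dots,N(D_j)$. So $\Phi_D$ is glued from its segments exactly as $M(\sigma)$ is, and $e$ determines which sources are identified. By Lemma~\ref{lem:composition}, all the structures $M(\sigma)$, and all ordered sides with period $e$, have the same type. By Lemma~\ref{lem:replace}(i), $\Phi(\sigma)$ is a rooted core in which the non-sources of $M_1$ form a side.

The segment $\sigma_i$ lies between sides $E\supsetneq F$ of some rooted core, where $F$ has period $e$. Replace $F$ there with $M_{i+1}$. By Lemma~\ref{lem:replace}(i), the non-sources of $M_i$ form a side, of which the non-sources of $M_{i+1}$ form a proper descendant. Descendants depend only on $M_i$, so by induction the same holds in $\Phi(\sigma)$.
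\end{proof}

We next introduce finite descriptions of sides, akin to the equational graphs of~\cite{Courcelle}. A \defn{rule system} is a finite list of rules. Rule $j$ consists of a finite structure $F_j$ with sources, and a finite list of \defn{slots} $(j',y)$, where $j'$ is the index of a rule and $y$ is a tuple in $F_j$. A side is \defn{generated with index $j$} if its descendants can be ordered and given indices, the side itself receiving $j$, so that for each descendant $E$, say with index $i$, there are:
\begin{itemize}
\item an isomorphism $f$ from $\Phi|(N(E)\cup X(E))$ to $F_i$ that maps the tuple $N(E)$ to the sources, and
\item a bijection from the children of $E$ to the slots of rule $i$ that sends a child $E'$ with index $i'$ to a slot $(i',f(N(E')))$.
\end{itemize}
Two sides generated with the same index are isomorphic, since an isomorphism can be built one level at a time. The same definition and conclusion apply to a rooted core $(\Phi,A)$, regarded as a side with no neighbours, with bag $A$, and whose children are the sides of level $1$.

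Conversely, consider finitely many isomorphism classes of sides, closed under taking children. Choose an ordered representative of each class. Its bag and children define a rule, once each child is ordered to agree with its own representative. The resulting rule system generates every side in these classes.

\begin{lem}\label{lem:dichotomy}
The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item there are countably many cores up to isomorphism;
\item any two sides with the same period are isomorphic;
\item some rule system generates all but finitely many sides of each rooted core.
\end{enumerate}
If they fail, then there are $2^{\aleph_0}$ pairwise non-isomorphic cores.
\end{lem}

\begin{proof}
Assume (c). Then each core is obtained from a finite frame by attaching finitely many generated sides. This proves (a).

Now suppose that (b) fails. Let $D$ and $D^*$ be non-isomorphic sides with period $e$, and let $u$ and $v$ be their sequences of segments. Consider words and sequences whose letters are terms of $u$ or $v$, and define $\Phi(\sigma)$ from $D$ as in Lemma~\ref{lem:chain}.

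\begin{claim}\label{claim:split}
Every finite word $w$ has finite proper extensions $w_0$ and $w_1$ such that the rooted cores $\Phi(\sigma)$ and $\Phi(\sigma')$ are non-isomorphic whenever $\sigma$ extends $w_0$ and $\sigma'$ extends $w_1$.
\end{claim}

\begin{proof}
The core $\Phi(wv)$ arises from $\Phi(wu)$ by replacing a side isomorphic to $D$ with one isomorphic to $D^*$. By Lemma~\ref{lem:replace}(ii), they are not isomorphic as rooted cores. By Corollary~\ref{cor:truncation}, their $n$-th truncations differ for some $n$. Changing $\sigma$ after its first $n$ terms replaces a side of level greater than $n$, so by Lemma~\ref{lem:replace}(i) it does not change the $n$-th truncation of $\Phi(\sigma)$. Take $w_0$ and $w_1$ to be the prefixes of $wu$ and $wv$ of length $|w|+n+1$.
\end{proof}

Iterating Claim~\ref{claim:split} gives a binary tree of words, whose branches yield $2^{\aleph_0}$ pairwise non-isomorphic rooted cores. A core has countably many root sets, so there are $2^{\aleph_0}$ pairwise non-isomorphic cores. In particular, (a) implies (b).

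Finally, assume (b).

\begin{claim}\label{claim:finite}
A side with a period has finitely many descendants up to isomorphism.
\end{claim}

\begin{proof}
Let $e$ be the period, and let $s$ be an $e$-segment. By Lemma~\ref{lem:chain}, $M(s,s,\dots)$ gives a side $D=D_1\supsetneq D_2\supsetneq\cdots$ with period $e$. By (b), it suffices to treat this side. Let $E$ be a descendant. By Lemma~\ref{lem:exhaust}, there is a largest $i$ with $E\subseteq D_i$. If $E\supseteq D_{i+1}$, then $E$ is isomorphic to one of the finitely many sides between $D_1$ and $D_2$. Otherwise $E$ is disjoint from and non-adjacent to $D_{i+1}$; call such a descendant \emph{lateral}.

Suppose that $E$ and $F$ are lateral and have the same type for some orderings. Replace $\Phi_E$ with a copy of $\Phi_F$. This alters only the $i$-th segment, which keeps its type by Lemma~\ref{lem:composition}. By Lemma~\ref{lem:replace}(i), the altered side $D$ still has period $e$. So it is isomorphic to $D$ by (b), and $E\cong F$ by Lemma~\ref{lem:replace}(ii). Since there are finitely many types, the claim follows.
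\end{proof}

By (b) and Claim~\ref{claim:finite}, the descendants of all sides with a period fall into finitely many isomorphism classes, which are closed under taking children. So one rule system generates them all. If a rooted core had infinitely many other sides, then K\H{o}nig's lemma would give a strictly decreasing infinite sequence of them, contrary to \eqref{eq:ramsey}. This proves (c).
\end{proof}

Theorem~\ref{thm:char} follows from Lemma~\ref{lem:reduction} and the equivalence of (a) and (b).

\section{The Algorithm: Proof of Theorems~\ref{thm:minors} and~\ref{thm:mso}}\label{sec:algorithm}

This section shows that each possible answer has a finite certificate that can be checked by Theorem~\ref{thm:rabin}. We first make the sides available to MSO formulas.

A \defn{name} of an admissible set $D$ is a tuple listing $N(D)$ in some order, followed by a vertex of $X(D)$. It determines $D$, which is the component of $\Phi-N(D)$ containing that vertex. An \defn{annotated core} is a rooted core with a set $T$ consisting of one name for each side. We store $T$ in $\eta+1$ new relations, one for each length.

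\begin{lem}\label{lem:annotated}
The annotated cores are the models of a computable MSO sentence, and have tree-width less than $(k+2)\eta$.
\end{lem}

\begin{proof}
Call a set of names \emph{complete} if it names every component of $\Phi-A$ and every child of a set that it names. A complete set names every side, and choosing one name for each side gives a complete set. So the annotated cores are the rooted cores with a minimal complete set of names. This is expressible by Lemma~\ref{lem:definable}.

In an annotated core, $N(D)$ is a clique for every side $D$. The adjacency graph is obtained by gluing its subgraphs on $A$ and on the sets $N(D)\cup X(D)$ along these cliques, following the tree of sides. So it suffices to bound the tree-width of these subgraphs. Take the subgraph induced by $D$ in the adjacency graph of $\Phi$, and contract each child to a vertex. The result has a tree-decomposition of width at most $k$. Replace each contracted child $E$ by $N(E)$ wherever it occurs, and add $N(D)$ everywhere. This gives a tree-decomposition of the subgraph on $N(D)\cup X(D)$, because two vertices of $X(D)$ in a common name are neighbours of a common child. Its bags have size at most $(k+2)\eta$. The set $A$ is treated in the same way.
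\end{proof}

By quantifying over subsets of $T$, a formula can quantify over sets of sides, and over assignments of orderings and of finitely many indices to sides. Hence, for any fixed type $e$, integer $n$, finite structure $F$ with levels, and rule system, the following are expressible:
\begin{itemize}
\item a side has period $e$ for some ordering;
\item the $n$-th truncation of a side, or of the rooted core, is isomorphic to $F$;
\item a side, or the rooted core, is generated with a given index;
\item all but finitely many sides are generated.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:mso}]
Run the following two searches in parallel. Each individual test is decidable by Theorem~\ref{thm:rabin} and Lemma~\ref{lem:annotated}.

The first search goes through all integers $n$ and all pairs of non-isomorphic finite structures $F$ and $F'$ with levels. It tests whether both are $n$-th truncations of cores with root set $\emptyset$. For each $e$, it also tests whether both are $n$-th truncations of sides with period $e$. If a test succeeds, it answers `no'. By Corollary~\ref{cor:truncation} and Theorem~\ref{thm:char}, this happens if and only if $\GG$ has no universal element.

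The second search goes through all rule systems with a specified index $j$. It tests whether the system generates all but finitely many sides of each rooted core, and generates every core with root set $\emptyset$ with index $j$. If so, it answers `yes'. This answer is correct by Lemmas~\ref{lem:dichotomy} and~\ref{lem:reduction}.

Conversely, suppose that $\GG$ has a universal element. By the same lemmas, there is a rule system as in Lemma~\ref{lem:dichotomy}(c), and a unique core with root set $\emptyset$. Add one rule for each of the finitely many sides of this core that are not yet generated, and one for the core itself. The enlarged system passes the test. So exactly one of the two searches halts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
If $\FF$ is empty, then both answers are positive~\cite{Rado}. Suppose that $\FF$ is non-empty and has no planar member. A universal element would contain every planar graph, and would therefore have an infinite complete minor~\cite[Theorem~1.1]{HMSTW}. So both answers are negative.

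Now suppose that $\FF$ has a planar member. By the grid theorem~\cite{RST}, we can compute $k$ such that every finite graph with no minor in $\FF$ has tree-width at most $k$. By a compactness theorem of Thomas (see~\cite{KT}), a graph has tree-width at most $k$ if all its finite subgraphs do. Having a minor in $\FF$ is expressed by an MSO sentence $\varphi$, and is always witnessed by a finite subgraph. So the class is $\GG_\varphi$, and Theorem~\ref{thm:mso} applies.
\end{proof}

\section{An Excluded Triangulation: Proof of Theorem~\ref{thm:triangulation}}\label{sec:triangulation}

This section is independent of the others, and `universal' refers to subgraphs. Let $S_r$ be the tree formed by three paths of length $r$ with a common end, the \defn{centre}. Deleting the centre leaves three \defn{legs}. A graph with an $S_r$ minor contains a subdivision of $S_r$, and hence contains $S_r$. We use the following case of the theorem of Cherlin and Shelah on forbidden trees, together with their pruning argument.

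\begin{thm}[\cite{CS07}]\label{thm:spider}
The class of graphs that do not contain $S_2$ has no universal element.
\end{thm}

Let $X$ be obtained from $S_{12}$, with legs $L_1,L_2,L_3$, by adding a triangle $a_1a_2a_3$ and joining each $a_i$ to all $25$ vertices of the path $S_{12}-L_i$. Then $X$ is a planar triangulation on $40$ vertices. Indeed, start with $K_4$ on the centre and $a_1,a_2,a_3$. Insert the vertices of $L_i$ in order, each in the face formed by its predecessor and the two vertices $a_j$ with $j\neq i$.

For a graph $G$, obtain $G^\circ$ by attaching infinitely many pendant paths of length $10$ at every vertex. Obtain $G^*$ from $G^\circ$ by adding a triangle adjacent to every vertex.

\begin{lem}\label{lem:Xfree}
If $G$ does not contain $S_2$, then $G^*$ has no $X$ minor.
\end{lem}

\begin{proof}
Otherwise $X-Z$ is a minor of $G^\circ$ for some set $Z$ of at most three vertices. If $Z=\{a_1,a_2,a_3\}$, then $G^\circ$ contains $S_{12}$. The centre lies in $G$, and only the last ten vertices of a leg can lie outside $G$. So $G$ contains $S_2$, a contradiction.

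Hence some $a_i$ is not in $Z$. Deleting $Z$ from the path $S_{12}-L_i$ leaves at least $22$ vertices in at most four subpaths, so it leaves a path on six vertices. Together with $a_i$, this path forms a 2-connected graph that contains $S_2$. Every 2-connected minor of $G^\circ$ is a minor of $G$. So again $G$ contains $S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangulation}]
Suppose that $U$ is a universal $X$-minor-free graph. For each triangle $Z$ of $U$, let $U_Z$ be the subgraph induced by the common neighbours of $Z$. Since $U$ does not contain $X$, the graph $U_Z$ does not contain $S_{12}$. Let $U_Z'$ be the subgraph induced by those vertices that start infinitely many paths of length $10$ in $U_Z$, pairwise disjoint apart from their start. A copy of $S_2$ in $U_Z'$ would extend to a copy of $S_{12}$ in $U_Z$. So the disjoint union $U'$ of the graphs $U_Z'$ is a countable graph that does not contain $S_2$.

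If $G$ does not contain $S_2$, then $U$ contains $G^*$ by Lemma~\ref{lem:Xfree}. So some $U_Z$ contains $G^\circ$, and $U_Z'$ contains $G$. Thus $U'$ contradicts Theorem~\ref{thm:spider}.
\end{proof}

\end{document}
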